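\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bp}{{\bf b}_+}
\newcommand{\bm}{{\bf b}_-}
\newcommand{\bpm}{{\bf b}_\pm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[A short proof for $U_q(A^{(1)}_2)$-zero range process]
{A short proof of the matrix product formula for
$\boldsymbol{U_q(A^{(1)}_2)}$-zero range process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

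Kuniba and Okado expressed the steady state of the
$U_q(A^{(1)}_2)$-zero range process as a trace of $q$-boson operators
obeying a Zamolodchikov-Faddeev algebra.
We give a short proof of their theorem.
All the relations of the algebra are shown to be equivalent to the
commutativity of one generating function, which in turn follows from a
first order $q$-difference equation for a product of two $q$-exponentials.
The argument also covers their representation for general $n$.

\section{Introduction and main result}\label{sec:int}

In a zero range process (ZRP), particles move on a lattice with rates
determined by the content of the site they leave \cite{S,EH}.
Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO} obtained an integrable
family of such processes with $n$ species from the stochastic $R$ matrix
of $U_q(A^{(1)}_n)$.
On a ring of $L$ sites, a configuration is a sequence
$(\sigma_1,\ldots,\sigma_L)$ of occupation numbers
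$\sigma_i\in\Z^n_{\ge0}$, and the site $i$ carries a parameter $\mu_i$.
The steady state has a product form when $n=1$ \cite{P}.
For $n=2$, Kuniba and Okado \cite{KO1} found that it is given,
up to normalization, by
\begin{equation}\label{main}
\begin{split}
&\PP(\sigma_1,\ldots,\sigma_L)
=\Tr\bigl(X_{\sigma_1}(\mu_1)\cdots X_{\sigma_L}(\mu_L)\bigr),\\
&X_\alpha(\mu)=
\frac{\mu^{-\alpha_1-\alpha_2}(\mu)_{\alpha_1+\alpha_2}}
{(q)_{\alpha_1}(q)_{\alpha_2}}\,
\frac{(\bp)_\infty}{(\mu^{-1}\bp)_\infty}\,\bk^{\alpha_2}\bm^{\alpha_1},
\end{split}
\end{equation}
where $\bpm,\bk$ are the $q$-boson operators (\ref{boson}).

The substance of this result is that the $X_\alpha(\mu)$ obey the
{\em Zamolodchikov-Faddeev (ZF) algebra} (\ref{zf}).
In \cite[Sec.~4.3]{KO1} this is reduced to a family of double sum
identities in the $q$-boson algebra.
Those are proved by a polynomial interpolation lemma, a reordering lemma
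and an induction on $\alpha_1$ with shifted parameters.
The representation was extended to all $n$ in \cite{KO2},
reviewed in \cite{KOW}, and applied to density profiles in \cite{KM}.
Another approach to multispecies steady states on a ring, which covers
the $q$-boson process, starts from the Yang-Baxter equation for
fused vertex weights \cite{ANP}.

The purpose of this paper is to prove the theorem of \cite{KO1}
by a shorter route.
Let $e(z)=1/(z)_\infty$, $U=\bp$, $V=x_1\bm+x_2\bk$ and $E(t)=e(tU)e(tV)$.
The generating function of the operators in (\ref{main}) is
\begin{align*}
A(\mu)=\sum_\alpha x_1^{\alpha_1}x_2^{\alpha_2}X_\alpha(\mu)
=e(U)^{-1}E(\mu^{-1})\,e(V)^{-1}.
\end{align*}
Our first step is to show that the whole ZF algebra is {\em equivalent} to
$[A(\mu),A(\lambda)]=0$.
The second step uses only $VU-qUV=(1-q)x_1$, which gives
\begin{align*}
E(qt)=\bigl(1-t(U+V)+t^2x_1\bigr)E(t).
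\end{align*}
Thus $E(t)$ is a series in the single operator $U+V$, and so
\begin{align*}
A(\mu)A(\lambda)=e(U)^{-1}E(\mu^{-1})E(1)^{-1}E(\lambda^{-1})\,e(V)^{-1}
\end{align*}
is symmetric in $\lambda$ and $\mu$.
No summation formula beyond the $q$-binomial theorem is needed,
and the Yang-Baxter equation for the $R$ matrix is not used.

Several ingredients are known.
The product form of $A(\mu)$ occurs in \cite[Sec.~5]{KO1}
in connection with the grand canonical ensemble.
The commutativity of such products of $q$-exponentials, for elements obeying
$q$-Serre relations, is due to Volkov \cite{V}, who built on
Fomin and Kirillov \cite{FK}.
He derives it from a product formula whose inductive proof is omitted there,
and the above equation for $E(t)$ amounts to a limiting case of that formula.
For the $q$-oscillator it is also the familiar expression of Wick powers
by continuous $q$-Hermite polynomials \cite{BKS}.
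We include a complete proof, which takes a few lines.
Our contribution is the reduction of the ZF algebra to this commutativity,
together with the observation that the operators of \cite{KO1,KO2}
are of Volkov's type.
We are not aware of an earlier proof along these lines.

Section \ref{sec:zrp} defines the processes.
Section \ref{sec:ss} reduces the ZF algebra and the stationarity to
the commutativity of $A(\mu)$.
Section \ref{sec:two} states the main results
(Theorem \ref{th:zf} and Corollary \ref{co:mp}) and completes their proof.
Section \ref{sec:n}, which is not needed for $n=2$, treats
the representation of \cite{KO2}.
Section \ref{sec:sum} is a summary.

We write $(z)_m=\prod_{j=0}^{m-1}(1-zq^j)$, and $\theta(\cdot)$ is $1$ or $0$
according as its argument is true or false.
For $\alpha,\beta\in\Z^n_{\ge0}$ and commuting variables $x_1,\ldots,x_n$ we set
\begin{align*}
|\alpha|=\sum_i\alpha_i,\quad (q)_\alpha=\prod_i(q)_{\alpha_i},\quad
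x^\alpha=\prod_ix_i^{\alpha_i},\quad
\varphi(\alpha,\beta)=\sum_{i<j}\alpha_i\beta_j,
\end{align*}
and $\alpha\le\beta$ is meant componentwise.
In algebraic statements $q,\lambda,\mu$ are nonzero, $q$ is not a root of unity,
and $(\mu)_j\neq0$ for all $j$.
The formal series $e(z)=\sum_{j\ge0}z^j/(q)_j=1/(z)_\infty$ satisfies
\begin{align}\label{qbin}
e(qz)=(1-z)e(z),\qquad
\frac{e(az)}{e(bz)}=\sum_{j\ge0}\frac{a^j(b/a)_j}{(q)_j}z^j ,
\end{align}
the latter being the $q$-binomial theorem \cite[Sec.~1.3]{GR}.

\section{$U_q(A^{(1)}_n)$-zero range processes}\label{sec:zrp}

The definitions in this section are those of \cite[Sec.~3.3, 3.4]{KMMO}.

\subsection{Stochastic $R$ matrix}
For $\gamma,\delta\in\Z^n_{\ge0}$ put
\begin{align}\label{phi}
\Phi_q(\gamma|\gamma+\delta;\lambda,\mu)
=q^{\varphi(\delta,\gamma)}\Bigl(\frac{\mu}{\lambda}\Bigr)^{|\gamma|}
\frac{(\lambda)_{|\gamma|}(\mu/\lambda)_{|\delta|}}{(\mu)_{|\gamma+\delta|}}
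\frac{(q)_{\gamma+\delta}}{(q)_\gamma(q)_\delta},
\end{align}
and let $\Phi_q(\gamma|\beta;\lambda,\mu)=0$ unless $\gamma\le\beta$.
The stochastic $R$ matrix has the elements
\begin{align*}
\mathscr{S}(\lambda,\mu)^{\gamma,\delta}_{\alpha,\beta}
=\theta(\gamma+\delta=\alpha+\beta)\,\Phi_q(\gamma|\beta;\lambda,\mu).
\end{align*}

\subsection{Markov transfer matrix and discrete time process}
The matrix $T=T(\lambda|\mu_1,\ldots,\mu_L)$ is defined by
\begin{align}\label{T}
T^{\alpha_1,\ldots,\alpha_L}_{\beta_1,\ldots,\beta_L}
=\sum_{\gamma_1,\ldots,\gamma_L}\prod_{i=1}^L
\mathscr{S}(\lambda,\mu_i)^{\gamma_i,\alpha_i}_{\gamma_{i-1},\beta_i}
\qquad(\gamma_0=\gamma_L).
\end{align}
It is stochastic in the regime
\begin{align}\label{reg}
0<q<1,\qquad 0<\mu_i<\lambda<1 .
\end{align}
In one time step each site $i$, with content $\beta_i$, independently sends
$\gamma_i$ to its right neighbor with probability
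$\Phi_q(\gamma_i|\beta_i;\lambda,\mu_i)$.
The total $m=\sum_i\beta_i\in\Z^n_{\ge0}$ is conserved, and
the finite set of configurations with a given $m$ is called a {\em sector}.
Since (\ref{phi}) is positive in the regime (\ref{reg}),
any one particle can move while the others stay.
So the chain is irreducible in each sector, and the
{\em steady state} $T\PP=\PP$ is unique there up to a scalar.

\subsection{Continuous time process}
Let $T(\lambda)=T(\lambda|\mu,\ldots,\mu)$.
By (\ref{phi}), $T(1)$ is the identity and $T(\mu)$ is a cyclic shift.
For $0<q,\mu<1$ the continuous time process has the generator
\begin{align}\label{H}
H=-a\mu^{-1}\,T(1)^{-1}T'(1)+b\mu\,T(\mu)^{-1}T'(\mu)
\qquad(a,b\ge0,\ a+b>0).
\end{align}
The two terms describe hopping to the right and to the left.
Single particles hop at positive rates, so
the steady state $H\PP=0$ is again unique in each sector.

\section{Steady states}\label{sec:ss}

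\subsection{ZF algebra and generating function}
The ZF algebra is the family of relations
\begin{align}\label{zf}
X_\alpha(\mu)X_\beta(\lambda)
=\sum_{\gamma,\delta}\mathscr{S}(\lambda,\mu)^{\beta,\alpha}_{\gamma,\delta}
X_\gamma(\lambda)X_\delta(\mu)\qquad(\alpha,\beta\in\Z^n_{\ge0}).
\end{align}
In \cite{KO1} it is accompanied by the {\em auxiliary condition}
\begin{align}\label{aux}
X_\beta(\mu)X_0(\lambda)^{-1}X_\gamma(\lambda)
=q^{\varphi(\beta,\gamma)}
\frac{g_\beta(\mu)g_\gamma(\lambda)}{g_{\beta+\gamma}(\mu)}X_{\beta+\gamma}(\mu),
\qquad g_\alpha(\mu)=\frac{\mu^{-|\alpha|}(\mu)_{|\alpha|}}{(q)_\alpha}.
\end{align}

Let $\mathcal{A}$ be an algebra over $\C$ containing invertible elements $Z(\mu)$
and elements $y_1,\ldots,y_n$ with $y_iy_j=qy_jy_i$ for $i<j$.
We consider operators of the form
\begin{align}\label{X}
X_\alpha(\mu)=g_\alpha(\mu)Z(\mu)K_\alpha,\qquad
K_\alpha=y_n^{\alpha_n}\cdots y_1^{\alpha_1}.
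\end{align}
They satisfy (\ref{aux}), because
$K_\beta K_\gamma=q^{\varphi(\beta,\gamma)}K_{\beta+\gamma}$.

Put $Y=x_1y_1+\cdots+x_ny_n$.
The binomial theorem for $q$-commuting variables \cite[Ex.~1.35]{GR}, iterated, reads
$Y^j/(q)_j=\sum_{|\alpha|=j}x^\alpha K_\alpha/(q)_\alpha$.
With (\ref{qbin}) it gives
\begin{align}\label{exp}
\frac{e(aY)}{e(bY)}=\sum_\alpha
\frac{a^{|\alpha|}(b/a)_{|\alpha|}}{(q)_\alpha}\,x^\alpha K_\alpha
\end{align}
in $\mathcal{A}[[x_1,\ldots,x_n]]$. In particular
\begin{align}\label{A}
A(\mu):=\sum_\alpha x^\alpha X_\alpha(\mu)=Z(\mu)\frac{e(Y/\mu)}{e(Y)}.
\end{align}

That a ZF algebra with a stochastic structure function has a commuting
generating function is standard (cf.\ \cite[Sec.~5.1]{KOW}).
For operators of the form (\ref{X}) the converse holds as well.

\begin{proposition}\label{pr:eq}
The operators (\ref{X}) satisfy (\ref{zf}) for all $\alpha,\beta$
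if and only if $A(\mu)A(\lambda)=A(\lambda)A(\mu)$.
\end{proposition}

\begin{proof}
Keeping $\lambda$ fixed, write $A(\mu)=DM$ and $A(\lambda)=Z(\lambda)M$ with
\begin{align*}
D=Z(\mu)\frac{e(Y/\mu)}{e(Y/\lambda)}=\sum_\delta x^\delta D_\delta(\mu),\qquad
M=\frac{e(Y/\lambda)}{e(Y)}=\sum_\gamma x^\gamma M_\gamma .
\end{align*}
By (\ref{exp}) the coefficients are
\begin{align*}
D_\delta(\mu)=\frac{\mu^{-|\delta|}(\mu/\lambda)_{|\delta|}}{(q)_\delta}Z(\mu)K_\delta,
\qquad
M_\gamma=\frac{\lambda^{-|\gamma|}(\lambda)_{|\gamma|}}{(q)_\gamma}K_\gamma .
\end{align*}
Multiplying them and comparing with (\ref{phi}), we get
\begin{align}\label{split}
D_\delta(\mu)M_\gamma
=\Phi_q(\gamma|\gamma+\delta;\lambda,\mu)\,X_{\gamma+\delta}(\mu).
\end{align}

Now $A(\mu)A(\lambda)=A(\lambda)A(\mu)$ reads
$A(\mu)Z(\lambda)M=Z(\lambda)MDM$.
Since $M$ is invertible, this is equivalent to $A(\mu)Z(\lambda)=Z(\lambda)MD$,
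that is, to
\begin{align}\label{merge}
X_\alpha(\mu)Z(\lambda)=Z(\lambda)\sum_{\gamma+\delta=\alpha}M_\gamma D_\delta(\mu)
\qquad\text{for all }\alpha.
\end{align}
Multiply (\ref{merge}) by $M_\beta$ from the right.
By $Z(\lambda)M_\beta=X_\beta(\lambda)$ and (\ref{split}) the result is
\begin{align*}
X_\alpha(\mu)X_\beta(\lambda)=\sum_{\gamma+\delta=\alpha}
\Phi_q(\beta|\beta+\delta;\lambda,\mu)\,X_\gamma(\lambda)X_{\beta+\delta}(\mu),
\end{align*}
which is (\ref{zf}).
Conversely, the case $\beta=0$ is (\ref{merge}) itself, as $M_0=1$.
\end{proof}

\subsection{Matrix product construction}
The identities (\ref{split}) and (\ref{merge}) describe the two halves of a time step.
The first divides the content of a site into a part $\delta$ that stays and a
part $\gamma$ that moves.
The second joins the arriving particles to those that stayed.
This gives the following version of \cite[Prop.~6]{KO1}.

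\begin{proposition}\label{pr:st}
Suppose that $A(\lambda)$ commutes with $A(\mu_1),\ldots,A(\mu_L)$.
Let $\Tr$ be a linear form on a two-sided ideal $\mathcal{I}\subset\mathcal{A}$
containing $y_n$, such that
$\Tr(BB')=\Tr(B'B)$ for $B\in\mathcal{I}$, $B'\in\mathcal{A}$.
Then $\PP(\sigma_1,\ldots,\sigma_L)=\Tr(X_{\sigma_1}(\mu_1)\cdots X_{\sigma_L}(\mu_L))$
satisfies $T\PP=\PP$ in every sector with $m_n\ge1$.
\end{proposition}

\begin{proof}
Put $\beta_i=\gamma_i+\delta_i$ in (\ref{T}).
The sums below are finite and run over all $\gamma_i,\delta_i$ with
$\gamma_{i-1}+\delta_i=\alpha_i$ for $1\le i\le L$.
As $m_n\ge1$, every product has a factor in $\mathcal{I}$.
Using (\ref{split}), the cyclicity and (\ref{merge}) in turn, we obtain
\begin{align*}
(T\PP)(\alpha_1,\ldots,\alpha_L)
&=\sum\Tr\bigl(D_{\delta_1}(\mu_1)M_{\gamma_1}\cdots
D_{\delta_L}(\mu_L)M_{\gamma_L}\bigr)\\
&=\sum\Tr\bigl(M_{\gamma_0}D_{\delta_1}(\mu_1)\cdots
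M_{\gamma_{L-1}}D_{\delta_L}(\mu_L)\bigr)\\
&=\Tr\bigl(Z(\lambda)^{-1}X_{\alpha_1}(\mu_1)\cdots X_{\alpha_L}(\mu_L)Z(\lambda)\bigr)
=\PP(\alpha_1,\ldots,\alpha_L).\qedhere
\end{align*}
\end{proof}

\section{$U_q(A^{(1)}_2)$ case}\label{sec:two}

\subsection{$q$-boson realization}
The $q$-boson algebra $\B$ is generated by $\bpm,\bk$ with
\begin{align}\label{boson}
\bk\bpm=q^{\pm1}\bpm\bk,\qquad\bp\bm=1-\bk,\qquad\bm\bp=1-q\bk .
\end{align}
It acts on the Fock space with basis $|0\rangle,|1\rangle,\ldots$ by
\begin{align*}
\bp|r\rangle=|r+1\rangle,\qquad\bm|r\rangle=(1-q^r)|r-1\rangle,\qquad
\bk|r\rangle=q^r|r\rangle .
\end{align*}
We grade $\B$ by $\deg\bpm=\pm1$ and $\deg\bk=0$, so that its degree zero part is $\C[\bk]$.
By the {\em completion} of a $\Z$-graded algebra we mean the algebra of
formal sums $\sum_{d\ge d_0}B_d$ with $\deg B_d=d$ and arbitrary $d_0\in\Z$.
The completion of $\B$ is denoted by $\widehat{\B}$.

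The operators in (\ref{main}) are the case
\begin{align}\label{two}
\mathcal{A}=\widehat{\B},\qquad y_1=\bm,\qquad y_2=\bk,\qquad
Z(\mu)=\frac{e(\bp/\mu)}{e(\bp)}=\sum_{j\ge0}\frac{\mu^{-j}(\mu)_j}{(q)_j}\bp^j
\end{align}
of (\ref{X}).

\begin{theorem}[{\cite[Thm.~8]{KO1}}]\label{th:zf}
The operators $X_\alpha(\mu)$ in (\ref{main}) satisfy the ZF algebra (\ref{zf})
and the auxiliary condition (\ref{aux}).
\end{theorem}

We prove it in Section \ref{ss:proof}, after drawing its consequence.

\subsection{Steady state probability}
Let $0<q<1$, and let $\Tr$ be the sum of the diagonal entries in the basis $|r\rangle$.

\begin{corollary}[{\cite[Sec.~4.2]{KO1}}]\label{co:mp}
In the regime (\ref{reg}) and in any sector with $m_2\ge1$, the trace (\ref{main})
is convergent and positive, and it is the steady state of $T$.
For $\mu_1=\cdots=\mu_L=\mu$ it is also the steady state of $H$.
In that case it equals, up to a factor depending only on the sector,
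\begin{align}\label{hom}
\prod_{i=1}^L\frac{(\mu)_{|\sigma_i|}}{(q)_{\sigma_i}}\cdot
\Tr\left(\frac{(\mu\bp)_\infty}{(\bp)_\infty}\bk^{\sigma_{1,2}}\bm^{\sigma_{1,1}}
\cdots
\frac{(\mu\bp)_\infty}{(\bp)_\infty}\bk^{\sigma_{L,2}}\bm^{\sigma_{L,1}}\right).
\end{align}
\end{corollary}

\begin{proof}
Take the two-sided ideal $\mathcal{I}=\bk\widehat{\B}=\widehat{\B}\bk$.
For $B\in\mathcal{I}$, only the component $B_0\in\bk\,\C[\bk]$ has diagonal entries.
So $\Tr B$ converges, with $\Tr\,\bk^j=(1-q^j)^{-1}$ for $j\ge1$.
For $B'\in\widehat{\B}$, only finitely many pairs of components $B_d,B'_{-d}$
contribute to $\Tr(BB')$ and $\Tr(B'B)$.
Each pair contributes $\sum_r(B_d)_{r+d,r}(B'_{-d})_{r,r+d}$ to both.
Hence Theorem \ref{th:zf} and Propositions \ref{pr:eq} and \ref{pr:st} yield $T\PP=\PP$.

All the $g_\alpha(\mu_i)$ and all the coefficients in (\ref{two}) are positive,
and $\bpm,\bk$ have nonnegative entries.
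Choosing the term $\bp^{\sigma_{i,1}}$ from each $Z(\mu_i)$ produces a diagonal
operator whose entry at $|m_1\rangle$ is positive. Thus $\PP>0$.

In the homogeneous case $T(\lambda)\PP=\PP$ for all $\lambda\neq0$,
and $\PP$ does not involve $\lambda$.
So $T'(\lambda)\PP=0$, and $H\PP=0$ by (\ref{H}).
Finally, the automorphism $\bpm\mapsto\mu^{\pm1}\bpm$ fixes degree zero components,
hence the trace. It turns (\ref{main}) into $\mu^{-|m|-m_1}$ times (\ref{hom}).
\end{proof}

\begin{remark}
The model has a second stochastic regime, $q>1$ and $1<\lambda<\mu_i$.
The formula remains valid there if $\Tr\,\bk^j$ is read as $(1-q^j)^{-1}$,
because $T\PP=\PP$ is an identity of rational functions.
To see that $\PP\neq0$, note that
$\PP(m,0,\ldots,0)=c\,g_m(\mu_1)\Tr(\bk^{m_2}\bm^{m_1}\bp^{m_1})$,
where $c>0$ is the coefficient of $\bp^{m_1}$ in $Z(\mu_1)\cdots Z(\mu_L)$.
For $0<q<1$ the last trace is
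$\sum_rq^{rm_2}(q^{r+1})_{m_1}=(q)_{m_1}/(q^{m_2})_{m_1+1}$ by (\ref{qbin}),
and this rational function has no zero with $q>1$.
\end{remark}

\subsection{Proof of Theorem \ref{th:zf}}\label{ss:proof}

\begin{lemma}[cf.\ \cite{V}]\label{le:com}
Let $U,V$ be elements of degree one in a $\Z$-graded algebra, and suppose that
$C=(VU-qUV)/(1-q)$ commutes with $U$ and $V$.
Then the elements
\begin{align*}
Q(t)=\frac{e(tU)}{e(U)}\,\frac{e(tV)}{e(V)}\qquad(t\in\C)
\end{align*}
of the completion commute with each other.
\end{lemma}

\begin{proof}
From $VU=qUV+(1-q)C$ we have $VU^j=q^jU^jV+(1-q^j)CU^{j-1}$.
Multiplying by $t^j/(q)_j$ and summing gives $e(qtU)V=(V-tC)e(tU)$.
Therefore $E(t)=e(tU)e(tV)=\sum_jt^jE_j$ satisfies
\begin{align*}
E(qt)=e(qtU)(1-tV)e(tV)=\bigl(1-tU-t(V-tC)\bigr)E(t)
\end{align*}
by the first identity in (\ref{qbin}). In terms of the coefficients,
\begin{align*}
(1-q^j)E_j=(U+V)E_{j-1}-CE_{j-2},\qquad E_0=1,\quad E_{-1}=0 .
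\end{align*}
So every $E_j$ is a polynomial in the commuting elements $U+V$ and $C$,
and the $E(t)$ commute with each other.
Since $Q(t)=e(U)^{-1}E(t)e(V)^{-1}$, the product
\begin{align*}
Q(s)Q(t)=e(U)^{-1}E(s)E(1)^{-1}E(t)\,e(V)^{-1}
\end{align*}
is symmetric in $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zf}]
The auxiliary condition was checked after (\ref{X}).
Give $x_1$ and $x_2$ the degrees $2$ and $1$.
Then $U=\bp$ and $V=x_1\bm+x_2\bk$ have degree one in $\B[x_1,x_2]$,
whose completion is a subalgebra of $\widehat{\B}[[x_1,x_2]]$.
By (\ref{boson}),
\begin{align*}
VU-qUV=x_1(\bm\bp-q\bp\bm)+x_2(\bk\bp-q\bp\bk)=(1-q)x_1,
\end{align*}
which is central. By (\ref{A}) and (\ref{two}), $A(\mu)=Q(\mu^{-1})$.
Lemma \ref{le:com} shows that $A(\mu)$ and $A(\lambda)$ commute,
and Proposition \ref{pr:eq} gives (\ref{zf}).
\end{proof}

\section{$U_q(A^{(1)}_n)$ case}\label{sec:n}

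\subsection{$q$-boson realization}
Take mutually commuting copies $\bb^\pm_{i,j},\bk_{i,j}$ $(1\le i\le j\le n-1)$
of the $q$-bosons, with the conventions $\bb^-_{j,j-1}=1$ and $\bb^+_{i,n}=x_i$.
For $1\le i\le j\le n$ set
\begin{align*}
y_{i,j}=\bk_{1,j-1}\cdots\bk_{i-1,j-1}\bb^-_{i,j-1},\qquad
Y_j=\sum_{i=1}^jy_{i,j}\bb^+_{i,j},\qquad
R_j(\mu)=\frac{e(Y_j/\mu)}{e(Y_j)} .
\end{align*}
Then $y_{i,j}y_{l,j}=qy_{l,j}y_{i,j}$ for $i<l$.
We use the grading $\deg\bb^\pm_{i,j}=\pm(j-i+1)$, $\deg\bk_{i,j}=0$,
in which every $Y_j$ has degree one.
Let $\mathcal{A}$ be the corresponding completion of $\B^{\otimes n(n-1)/2}$, and
define $X_\alpha(\mu)$ by (\ref{X}) with
\begin{align}\label{gen}
y_i=y_{i,n},\qquad Z(\mu)=R_1(\mu)\cdots R_{n-1}(\mu).
\end{align}
By (\ref{A}) we have $A(\mu)=R_1(\mu)\cdots R_n(\mu)$.
Thus $Z(\mu)$ for rank $n$ is $A(\mu)$ for rank $n-1$ evaluated at
$x_i=\bb^+_{i,n-1}$.
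This is the recursion by which the operators are defined in \cite[Sec.~3.2]{KO2}.

\begin{theorem}[{\cite[Thm.~1]{KO2}}]\label{th:n}
For every $n$, the operators given by (\ref{X}) and (\ref{gen})
satisfy (\ref{zf}) and (\ref{aux}).
\end{theorem}

\subsection{Proof of Theorem \ref{th:n}}

\begin{lemma}\label{le:serre}
For $1\le j<n$, the pair $(U,V)=(Y_j,Y_{j+1})$ satisfies the hypothesis of
Lemma \ref{le:com}.
\end{lemma}

\begin{proof}
We prove the commutation property for
\begin{align*}
U=\sum_{i=r}^jy_{i,j}\bb^+_{i,j},\qquad
V=\sum_{i=r}^{j+1}\bk_{r,j}\cdots\bk_{i-1,j}\bb^-_{i,j}\bb^+_{i,j+1}
\end{align*}
by descending induction on $r$. The case $r=1$ is the assertion,
and for $r=j+1$ we have $U=C=0$.
For $r\le j$, let $U',V',C'$ be the elements belonging to $r+1$.
With $u=y_{r,j}$, $v=\bb^+_{r,j+1}$, $\bpm=\bb^\pm_{r,j}$ and $\bk=\bk_{r,j}$ we have
\begin{align*}
U=u\bp+U',\qquad V=v\bm+\bk V' .
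\end{align*}
Here $v$ commutes with all the other symbols, and $\bpm,\bk$ commute with $u,U',V'$.
Moreover $uV'=V'u$ and $uU'=qU'u$, whence $uC'=qC'u$.
From (\ref{boson}) we get $C=v(u+\bm U')+\bk C'$.
Since $[C',U']=[C',V']=0$, it follows that
\begin{align*}
[C,U]&=v[u,U']+v[\bm U',u\bp]+[\bk C',u\bp]\\
&=vU'u\,(q-1+\bm\bp-q\bp\bm)+C'u\,(\bk\bp-q\bp\bk)=0,\\
[C,V]&=v[\bm U',\bk V']+v[\bk C',\bm]
=v\bk\bm\bigl(qU'V'-V'U'+(1-q)C'\bigr)=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:n}]
We pass from two factors to $n$ factors in the manner of \cite{FK,V}.
Let $A_j(\mu)=R_1(\mu)\cdots R_j(\mu)$ and $A_0(\mu)=1$.
If $|i-j|\ge2$, then $Y_i$ and $Y_j$ involve different $q$-bosons and commute.
So for $j\ge2$ the factor $R_j(\mu)$ commutes with $A_{j-2}(\lambda)$, and
\begin{align*}
A_j(\mu)A_j(\lambda)=\bigl[A_{j-1}(\mu)A_{j-1}(\lambda)\bigr]
\bigl[R_{j-1}(\mu)R_{j-1}(\lambda)\bigr]^{-1}
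\bigl[R_{j-1}(\mu)R_j(\mu)R_{j-1}(\lambda)R_j(\lambda)\bigr].
\end{align*}
The second bracket is a series in $Y_{j-1}$ alone, symmetric in $\lambda$ and $\mu$.
The third is symmetric by Lemmas \ref{le:com} and \ref{le:serre}.
The first is symmetric by induction on $j$, starting from $A_1=R_1$.
Hence $[A(\mu),A(\lambda)]=0$, and Proposition \ref{pr:eq} applies.
The auxiliary condition again follows from the form (\ref{X}).
\end{proof}

\section{Summary and discussion}\label{sec:sum}

We have reproved the $q$-boson representation of the ZF algebra and the matrix
product formula of \cite{KO1}, for arbitrary inhomogeneities and for both discrete and
continuous time.
The proof of the ZF relations consists of Proposition \ref{pr:eq} and Lemma \ref{le:com}.
The stochastic $R$ matrix enters only through (\ref{split}), which says that its
elements are the weights arising when the ratio $e(Y/\mu)/e(Y)$ is cut in two at
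$e(Y/\lambda)$.
The $q$-bosons enter only through the relation $VU-qUV=(1-q)x_1$.

For general $n$ the one additional input is Lemma \ref{le:serre}.
Written out, it states the $q$-Serre relations
\begin{align*}
V^2U-(1+q)VUV+qUV^2=0,\qquad VU^2-(1+q)UVU+qU^2V=0
\end{align*}
for $(U,V)=(Y_j,Y_{j+1})$.
It identifies the generating function of the operators of \cite{KO2} with
Volkov's commuting family.
For $n\ge3$ we have treated only the algebraic relations;
the convergence of the corresponding traces is discussed in \cite{KO2}.

\begin{thebibliography}{99}

\bibitem{ANP}
A.~Aggarwal, M.~Nicoletti and L.~Petrov,
Colored interacting particle systems on the ring: stationary measures from
Yang-Baxter equation, arXiv:2309.11865.

\bibitem{BKS}
M.~Bo\.zejko, B.~K\"ummerer and R.~Speicher,
$q$-Gaussian processes: non-commutative and classical aspects,
Commun. Math. Phys. {\bf 185} (1997) 129--154.

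\bibitem{EH}
M.~R.~Evans and T.~Hanney,
Nonequilibrium statistical mechanics of the zero-range process and related models,
J. Phys. A {\bf 38} (2005) R195--R240.

\bibitem{FK}
S.~Fomin and A.~N.~Kirillov,
The Yang-Baxter equation, symmetric functions, and Schubert polynomials,
Discrete Math. {\bf 153} (1996) 123--143.

\bibitem{GR}
G.~Gasper and M.~Rahman,
{\em Basic hypergeometric series}, 2nd ed., Cambridge Univ. Press (2004).

\bibitem{KM}
A.~Kuniba and V.~V.~Mangazeev,
Density and current profiles in $U_q(A^{(1)}_2)$ zero range process,
arXiv:1705.10979.

\bibitem{KMMO}
A.~Kuniba, V.~V.~Mangazeev, S.~Maruyama and M.~Okado,
Stochastic $R$ matrix for $U_q(A^{(1)}_n)$,
Nucl. Phys. B {\bf 913} (2016) 248--277.

\bibitem{KO1}
A.~Kuniba and M.~Okado,
Matrix product formula for $U_q(A^{(1)}_2)$-zero range process,
arXiv:1608.02779.

\bibitem{KO2}
A.~Kuniba and M.~Okado,
A $q$-boson representation of Zamolodchikov-Faddeev algebra for stochastic
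$R$ matrix of $U_q(A^{(1)}_n)$, arXiv:1610.00531.

\bibitem{KOW}
A.~Kuniba, M.~Okado and S.~Watanabe,
Integrable structure of multispecies zero range process,
SIGMA {\bf 13} (2017) 044.

\bibitem{P}
A.~M.~Povolotsky,
On the integrability of zero-range chipping models with factorized steady states,
J. Phys. A {\bf 46} (2013) 465205.

\bibitem{S}
F.~Spitzer,
Interaction of Markov processes,
Adv. Math. {\bf 5} (1970) 246--290.

\bibitem{V}
A.~Yu.~Volkov,
$q$-combinatorics and quantum integrability, arXiv:q-alg/9702007.

\end{thebibliography}

\end{document}
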